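\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Pluricanonical systems via local positivity]{Frobenius stable pluricanonical systems on threefolds via local positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L.~Zhang's effectivity theorem for threefolds in positive characteristic, with bounds that do not depend on the characteristic. Let $X$ be a minimal terminal threefold of general type. If $q(X)>0$, then $S^0_-(X,K_X+nK_X)$ is nonzero for $n\ge 9$ and defines a birational map for $n\ge 17$. If $X$ is Gorenstein, the same holds for $n\ge 14$ and $n\ge 27$ respectively. All four bounds come from estimating one number, which measures how soon pluricanonical sections span the function field over its subfield of $p^e$-th powers.
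\end{abstract}

\maketitle

\section{Introduction}

\textbf{Conventions:} (1) The ground field $k$ is algebraically closed of characteristic $p>0$. Varieties, including curves and surfaces, are integral and projective. The letter $q$ stands for a power $p^e$, while the irregularity is always written $q(X)=\dim\Pic^0(X)$.
\smallskip

(2) For a $\Q$-divisor $D$ on a normal variety $X$ we put
$$H^0(X,D)=\{f\in k(X)^*\mid \mathrm{div}(f)+D\ge 0\}\cup\{0\}.$$
A subspace of $k(X)$ is \emph{birational} if the ratios of its nonzero elements generate the field $k(X)$. The pullback of $D$ by a morphism $T\to X$ is written $D|_T$.
\smallskip

(3) The \emph{Seshadri constant} of a nef divisor $L$ at a smooth point $x$ is $\eps(L;x)=\inf_C (L\cdot C)/\mult_xC$, where $C$ runs over the curves through $x$. Equivalently, it is the largest $\eps$ such that $L-\eps E$ is nef on the blowup at $x$. Here $E$ is the exceptional divisor, and we keep the name $L$ for the pullback.
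\bigskip

A basic question about a variety of general type is how large $n$ has to be for $|nK_X|$ to be nonempty, or to be birational. Over $\mathbb C$ there is a bound depending only on the dimension (\cite{HM06,Ta06}). In characteristic $p$ the case of surfaces is classical (\cite{Ek88}), but the complex arguments in higher dimension rest on vanishing theorems which are not available.

For threefolds the question was taken up by L.~Zhang \cite{Zh20}. He introduced a subspace $S^0_-(X,K_X+nK_X)$ of Schwede's space of Frobenius stable sections (\cite{Sc14}; see Section \ref{sec:stable}). His main theorem \cite[Theorem 1.3]{Zh20} says that on a minimal terminal threefold of general type this space is nonzero for $n\ge M_1$ and birational for $n\ge M_2$, with $(M_1,M_2)$ as follows.
$$\begin{array}{l|cccc}
 & p=2 & p=3 & p=5 & p\ge 7\\ \hline
q(X)>0 & (11,21) & (9,17) & (9,17) & (9,17)\\
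q(X)=0,\ X \text{ Gorenstein} & (28,42) & (22,33) & (20,30) & (18,27)
\end{array}$$
His proof lifts sections from the generic fiber of a fibration, which is a variety over an imperfect field. In the irregular case the lifting uses the Fourier--Mukai transform. In the regular case the fibration is found by Riemann--Roch, through a Miyaoka--Yau type inequality built on Langer's work on semistable sheaves and foliations, and through a vanishing theorem built on bend-and-break. We replace this scheme by an estimate of the positivity of $K_X$ at a single very general point.

\subsection{Effectivity from the function field}
Call a $\Q$-Cartier $\Q$-divisor $D$ on a normal variety $X$ \emph{spanning} if $H^0(X,qD)$ spans $k(X)$ as a vector space over $k(X)^q$ for all $q=p^e\gg0$. For a nef and big $\Q$-Cartier $\Q$-divisor $L$, let
$$\tau(L)=\inf\{c\in\Q_{>0}\mid cL \text{ is spanning}\}.$$
This is a function field form of the reciprocal of the Frobenius--Seshadri constant of Musta\c{t}\u{a} and Schwede \cite{MS14}. The next statement is the corresponding form of their criterion \cite[Theorem 3.1]{MS14}; see \cite{Mu24} for other extensions. We prove it by linear algebra.

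\begin{thm}[=Theorem \ref{thm:criterion}]
Let $L$ be a nef and big $\Q$-Cartier $\Q$-divisor on a normal variety $X$, and let $D\equiv nL$ be a $\Q$-Cartier $\Q$-divisor. Then $S^0_-(X,K_X+D)$ is nonzero if $n>\tau(L)$, and birational if $n>2\tau(L)$.
\end{thm}

To estimate $\tau(L)$ on a threefold, we extract three numbers $w_1\ge w_2\ge w_3>0$ from the Taylor expansions of sections at a very general point $x$. They satisfy (Theorem \ref{thm:widths})
$$\tau(L)\le \frac1{w_1}+\frac1{w_2}+\frac1{w_3},\qquad L^3\le 6w_1w_2w_3,\qquad w_3=\eps(L;x).$$
They are the widths of an infinitesimal Newton--Okounkov body, and they play the role that the successive minima of Ambro--Ito \cite{AI20} and Fulger--Lozovanu \cite{FL25} play in characteristic zero.

\subsection{Effectivity for threefolds}
It remains to bound $\tau(K_X)$.

(1) When $q(X)>0$, we pass to \'etale covers induced by multiplication on the Albanese variety, as in Pardini's covering trick \cite{Pa05}. There $w_1$ is arbitrarily large and $w_3\ge 2/3$, so $\tau$ is at most $3$ in the limit. A basis of the function field over its $q$-th powers remains a basis when its elements are multiplied by $q$-th powers. This lets us bring the basis down to $X$, at the cost of adding $5$ to $\tau$.

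(2) When $K_X$ is Cartier, suppose that $w_3$ is small. Adjunction on a surface bounds $w_1$ in terms of $w_2$, and adjunction on a curve bounds $w_2$ in terms of $w_3$. Since $6w_1w_2w_3\ge K_X^3\ge1$, the number $w_3$ cannot be very small.

The outcome contains every entry of the table above.

\begin{thm}\label{thm:main}
Let $X$ be a minimal terminal threefold of general type over an algebraically closed field of any characteristic $p>0$.

(1) If $q(X)>0$, then $\tau(K_X)\le 8$. Hence $S^0_-(X,K_X+nK_X)$ is nonzero for $n\ge 9$ and birational for $n\ge 17$.

(2) If $K_X$ is Cartier, in particular if $X$ is Gorenstein, then $\tau(K_X)\le 40/3$. Hence $S^0_-(X,K_X+nK_X)$ is nonzero for $n\ge 14$ and birational for $n\ge 27$.
\end{thm}

\subsection{Further remarks}\mbox{}\par

(1) From \cite{Zh20} we take only the definition of $S^0_-$. Its two lifting criteria and its Miyaoka--Yau type inequality are neither used nor reproved here. We rely on textbook material: asymptotic Riemann--Roch, Serre vanishing, duality for Frobenius, first properties of abelian varieties, and the theory of surfaces up to the cone theorem. Terminality enters only through the fact that terminal threefold singularities are isolated (\cite[2.29 and 2.30]{Ko13}). No threefold is resolved.
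\smallskip

(2) Along the way we obtain $\eps(K_X;x)>1/9$ at a very general point when $K_X$ is Cartier (Corollary \ref{cor:seshadri}). Adjunction was used to bound Seshadri constants by Bauer and Szemberg \cite{BS08} on surfaces. The closest result for threefolds is due to R\"osler \cite{Ro26}. For $X$ smooth and $A$ ample, he bounds $(K_X+6A)\cdot C/\mult_xC$ from below for all but finitely many curves through an arbitrary point $x$. Working at a very general point, we can treat all curves by moving them, an idea of Ein, K\"uchle and Lazarsfeld \cite{EL93,EKL95}. Our two adjunction estimates take the place of their differentiation argument, which needs characteristic zero. Gaps between successive minima are used for a similar purpose in \cite{Ba22}.
\smallskip

(3) As in \cite{Zh20}, we obtain no uniform bound for regular threefolds of arbitrary Cartier index.
\medskip

Section \ref{sec:pre} contains definitions and standard facts. Section \ref{sec:criteria} proves the criterion and constructs the numbers $w_i$. Section \ref{sec:curves} bounds the multiplicities of moving curves, and Section \ref{sec:ineq} proves the two inequalities between the $w_i$. Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

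\section{Preliminaries}\label{sec:pre}

\subsection{Frobenius stable sections}\label{sec:stable}
Let $X$ be a normal variety. Once a rational top form with divisor $K_X$ is fixed, the trace of the $e$-th Frobenius becomes a nonzero additive map
$$\Tr^e\colon k(X)\to k(X),\qquad \Tr^e(g^qf)=g\Tr^e(f).$$
For a $\Q$-divisor $D$ and $e\ge1$, the spaces $S^e(X,K_X+D)=\Tr^eH^0(X,K_X+\lceil qD\rceil)$ form a descending chain in $H^0(X,K_X+\lceil D\rceil)$. Its stable value is $S^0(X,K_X+D)$, and this space grows with $D$. When $D$ is $\Q$-Cartier, nef and big, Zhang's space is
$$S^0_-(X,K_X+D)=\bigcap_{\Delta}\ \bigcup_{t\in\Q_{>0}}S^0(X,K_X+D-t\Delta),$$
where $\Delta$ runs over the effective $\Q$-divisors with $D-\Delta$ ample. This is an intersection of subspaces of a finite dimensional space, so finitely many $\Delta$ suffice. Their sum is an effective $\Q$-Cartier $\Q$-divisor $\Delta$ such that, for each rational $t>0$,
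\begin{equation}\label{eq:stable}
S^e(X,K_X+D-t\Delta)\subseteq S^0_-(X,K_X+D)\quad\text{for all } e\gg0.
\end{equation}

\subsection{Spanning divisors}\label{sec:spanning}
If $B$ is a big $\Q$-Cartier $\Q$-divisor and $G$ is any Weil divisor, Kodaira's lemma gives
\begin{equation}\label{eq:big}
H^0(X,jB-G)\neq0\quad\text{for all integers } j\gg0.
\end{equation}
So the sum of a spanning divisor and a big divisor is spanning. It follows that $cL$ is spanning for every rational $c>\tau(L)$, and that $\tau(L)$ depends only on the numerical class of $L$. Clearly $\tau(rL)=\tau(L)/r$.

Let $z_1,\dots,z_d$ be a separating transcendence basis of $k(X)$. The $q^d$ monomials $z^u$ with $0\le u_i<q$ form a basis of $k(X)$ over $k(X)^q$, and they still do so after $k$ is replaced by a larger algebraically closed field. Since $H^0$ commutes with such an extension, $\tau(L)$ does not change. When estimating $\tau$ we may therefore assume that $k$ is uncountable, and we do so whenever very general points are mentioned.

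\subsection{Very general points}\label{sec:general}
Fix a countable algebraically closed subfield $k_0\subset k$ over which $X$ and the given data are defined, and write $X=X_0\times_{k_0}k$. A closed point $x\in X$ is \emph{very general} if it lies on no proper closed subset defined over $k_0$. Such a point is smooth, and evaluation at it is an embedding of fields $k_0(X_0)\to k$. We use two facts.

\begin{itemize}
\item[(a)] Let $Z$ be a subvariety containing a very general point. Then no proper closed subset defined over $k_0$ contains $Z$. There are countably many such subsets, so the very general points of $X$ are dense in $Z$. Also, by Kodaira's lemma, a big divisor defined over $k_0$ is big on $Z$.
\item[(b)] Two very general points $x,y$ are conjugate under $\mathrm{Aut}(k/k_0)$. So a curve $C$ through $x$ has a conjugate $C_y$ through $y$. It satisfies $\mult_yC_y=\mult_xC$, and it has the same degree as $C$ on every divisor defined over $k_0$.
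\end{itemize}

\subsection{Two facts about surfaces}
We call a $\Q$-divisor \emph{$\Q$-effective} if it is $\Q$-linearly equivalent to an effective one.

\begin{lem}\label{lem:adj}
Let $Y$ be a normal threefold with isolated singularities and with $K_Y$ $\Q$-Cartier. Let $D$ be an effective $\Q$-Cartier $\Q$-divisor, $S$ a component of $D$ with coefficient $a>0$, and $T$ the minimal resolution of the normalization $S^\nu$. Then $(K_Y+\frac1aD)|_T-K_T$ is $\Q$-effective.
\end{lem}

\begin{proof}
Away from finitely many points, $S$ is a Cartier divisor in a smooth threefold. Adjunction gives $(K_Y+\frac1aD)|_{S^\nu}\sim_\Q K_{S^\nu}+\Gamma$, where $\Gamma\ge0$ is the sum of the conductor and the restriction of $\frac1aD-S$. Write the pullback to $T$ as $K_T+\Gamma_T$. As $K_T$ is nef over $S^\nu$, the negativity lemma gives $\Gamma_T\ge0$.
\end{proof}

\begin{lem}\label{lem:psef}
If $L$ is a nef and big Cartier divisor on a smooth surface $T$, then $K_T+3L$ is pseudo-effective.
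\end{lem}

\begin{proof}
Suppose that $K_T+3L$ is not nef. The cone theorem (\cite[Theorem 1.24]{KM98}) provides a curve $B$ with $(K_T+3L)\cdot B<0$ and $0<-K_T\cdot B\le3$. Then $L\cdot B=0$, so $B^2<0$ by the Hodge index theorem, and $B$ is a $(-1)$-curve. If $\sigma\colon T\to T'$ contracts $B$, then $L\sim\sigma^*L'$ with $L'$ nef, big and Cartier, and $K_T+3L\sim\sigma^*(K_{T'}+3L')+B$. We conclude by induction on the Picard number.
\end{proof}

\section{Linear systems and the function field}\label{sec:criteria}

\subsection{} We begin with the criterion for nonvanishing and birationality.

\begin{thm}\label{thm:criterion}
Let $L$ be a nef and big $\Q$-Cartier $\Q$-divisor on a normal variety $X$, and let $D\equiv nL$ be a $\Q$-Cartier $\Q$-divisor.

(i) If $n>\tau(L)$, then $S^0_-(X,K_X+D)\neq0$.

(ii) If $n>2\tau(L)$, then $S^0_-(X,K_X+D)$ is birational.
\end{thm}

\begin{proof}
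Write $W=S^0_-(X,K_X+D)$. Let $r=1$ in case (i) and $r=2$ in case (ii). Choose $c$ with $cL$ spanning and $rc<n$. With $\Delta$ as in \eqref{eq:stable}, choose $t>0$ so small that $B=D-t\Delta-rcL$ is big. Let $H$ be an effective very ample divisor. We fix $q=p^e$ so large that \eqref{eq:stable} holds, that $H^0(X,qcL)$ contains a basis $f_1,\dots,f_N$ of $k(X)$ over $k(X)^q$, and that there is a nonzero $g\in H^0(X,K_X+qB-H)$. The last condition can be met by \eqref{eq:big}.

(i) The functions $gf_i$ lie in $H^0(X,K_X+q(D-t\Delta))$, so their traces lie in $W$. They form a basis of $k(X)$ over $k(X)^q$, so their traces are not all zero.

(ii) By (i) there is a nonzero $s\in W$. Let $M\subseteq k(X)$ be the field generated by $s^{-1}W$. The map
$$\lambda\colon k(X)\to k(X)^q,\qquad \lambda(f)=\bigl(\Tr^e(gf)/s\bigr)^q$$
is $k(X)^q$-linear and nonzero. Since $k(X)$ is a field, the bilinear form $\lambda(ff')$ is nondegenerate. For $h\in H^0(X,H)$, the function $ghf_if_j$ lies in $H^0(X,K_X+q(D-t\Delta))$, and therefore
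$$\lambda(hf_if_j)\in M^q.$$
Taking $h=1$, we see that the invertible matrix $(\lambda(f_if_j))$ has entries in $M^q$. Now write $hf_i=\sum_lc_{il}f_l$ with $c_{il}\in k(X)^q$. The equations $\lambda(hf_if_j)=\sum_lc_{il}\lambda(f_lf_j)$ show that all $c_{il}$ lie in $M^q$.

The elements of $k(X)$ whose multiplication matrix in the basis $(f_i)$ has entries in $M^q$ form a subfield. We have just seen that it contains $H^0(X,H)$, so it is all of $k(X)$. For $f\in k(X)$, the matrix of $f^q$ is the scalar matrix $f^q$. Thus $f\in M$, and $M=k(X)$.
\end{proof}

\subsection{} Next we relate $\tau(L)$ to multiplicities at a very general point. The Claim below is a version in several variables of the $p$-adic criterion for order sequences (see \cite{SV86}).

\begin{thm}\label{thm:widths}
Let $L$ be a nef and big $\Q$-Cartier $\Q$-divisor on a normal threefold $X$, and let $x$ be a very general point. There are real numbers $w_1\ge w_2\ge w_3>0$ with the following properties.

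(i) $L^3\le 6w_1w_2w_3$.

(ii) $\tau(L)\le 1/w_1+1/w_2+1/w_3$.

(iii) For every $\delta>0$ there are effective $\Q$-divisors $D_1,D_2,D_3\sim_\Q L$ such that $\mult_xD_i>w_i-\delta$ and $x$ is an isolated point of $D_1\cap D_2\cap D_3$.

(iv) $w_3=\eps(L;x)$.
\end{thm}

\begin{proof}
The statement is compatible with scaling $L$ and with linear equivalence. So we may assume that $L$ is an effective Cartier divisor defined over $k_0$, and that $H^0(X,L)$ contains a separating transcendence basis $z_1,z_2,z_3$ of $k_0(X_0)$. Then $x\notin\Supp L$, and the functions $y_i=z_i-z_i(x)\in H^0(X,L)$ are local coordinates at $x$.

Order the exponents $u\in\mathbb N^3$ by comparing $(u_1+u_2+u_3,\,u_3,\,u_2)$ lexicographically. For $0\ne f\in\cO_{X,x}$, let $\nu(f)$ be the least $u$ such that $y^u$ occurs in the Taylor series of $f$. Then $\nu(fg)=\nu(f)+\nu(g)$, and the set $\Gamma_r=\nu(H^0(X,rL)\setminus\{0\})$ has $h^0(X,rL)$ elements. Let $e_1,e_2,e_3$ be the unit vectors.
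\smallskip

\textbf{Claim:} If $u\in\Gamma_r$, then $u_ie_i\in\Gamma_r$ for each $i$.

Let $\mathbf f$ be the vector formed by a basis of $H^0(X,rL)$ defined over $k_0$. Let $\partial^u$ denote the Hasse derivatives with respect to $z$, so that $(\partial^u\mathbf f)(x)$ is the Taylor coefficient of $y^u$. Then $u\notin\Gamma_r$ if and only if $(\partial^u\mathbf f)(x)$ is a $k$-linear combination of the $(\partial^v\mathbf f)(x)$ with $v<u$. Evaluation at $x$ is a field embedding, so this holds if and only if $\partial^u\mathbf f$ is a $k_0(X_0)$-linear combination of the $\partial^v\mathbf f$ with $v<u$.

Suppose that $u_ie_i\notin\Gamma_r$, and apply $\partial^{u-u_ie_i}$ to a relation
$$\partial^{u_ie_i}\mathbf f=\sum_{v<u_ie_i}c_v\,\partial^v\mathbf f.$$
Recall that $\partial^{v'}\partial^v=\binom{v+v'}{v}\partial^{v+v'}$. The left side becomes $\partial^u\mathbf f$, since the two operators involve different variables. By the Leibniz rule, the right side becomes a combination of vectors $\partial^{v+v'}\mathbf f$ with $v<u_ie_i$ and with $v'$ at most $u-u_ie_i$ in each coordinate. For these $v+v'<u$. Hence $u\notin\Gamma_r$, which proves the Claim.
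\smallskip

Let $n_i(r)$ be the largest $n$ with $ne_i\in\Gamma_r$. This is superadditive in $r$, and $r\le n_i(r)\le rL\cdot H^2$ for any very ample $H$. So the limits $w_i=\lim n_i(r)/r$ exist and are positive. We prove (i)--(iii) and $\min_iw_i=\eps(L;x)$ for these numbers; the theorem follows by renumbering them. Given $r$, write $n_i=n_i(r)$ and choose $f_i\in H^0(X,rL)$ with $\nu(f_i)=n_ie_i$.

(i) The Claim gives $h^0(X,rL)\le\prod_i(n_i+1)$. Since $L$ is nef, $h^0(X,rL)/r^3$ tends to $L^3/6$.

(ii) For $u$ with $0\le u_i<q$, write $u_i=b_in_i+c_i$ with $0\le c_i<n_i$. The function $\prod_if_i^{b_i}y_i^{c_i}$ has $\nu=u$, and it lies in $H^0(X,jL)$ for $j=\sum_i(qr/n_i+n_i)$. The values of $\nu$ on these $q^3$ functions are distinct modulo $q$. So the functions are linearly independent over $k(X)^q$, and they form a basis. Hence $\tau(L)\le\sum_ir/n_i$, and we let $r\to\infty$.

(iii) By the choice of the order, the lowest degree forms of $f_3,f_2,f_1$ are, up to nonzero scalars,
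$$y_3^{n_3},\qquad y_2^{n_2}\bmod (y_3),\qquad y_1^{n_1}\bmod(y_2,y_3).$$
They have no common zero in $\mathbb P^2$. So $D_i=L+\frac1r\mathrm{div}(f_i)$ will do for $r\gg0$.

(iv) A curve $C$ through $x$ is not contained in all the $D_i$. If $C\not\subseteq\Supp D_i$, then $L\cdot C\ge\mult_xD_i\cdot\mult_xC$. Thus $\eps(L;x)\ge\min_iw_i$.

Conversely, let $0<\alpha<\eps(L;x)$ be rational. Write $L=A+\Delta$ with $A$ ample, $\Delta\ge0$ and $x\notin\Supp\Delta$. On the blowup at $x$, fix a rational $\beta>0$ with $A-\beta E$ ample. For small rational $s>0$ we have
$$L-s\Delta-\alpha E=s(A-\beta E)+(1-s)(L-\alpha'E)$$
with $0<\alpha'<\eps(L;x)$, so this divisor is ample. By Serre vanishing, the sections of its $r$-th multiple surject onto $H^0(E,\cO_E(r\alpha))$ when $r$ is large and divisible. So each $y_i^{r\alpha}$ is the lowest degree form of an element of $H^0(X,rL)$, and $w_i\ge\alpha$.
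\end{proof}

\section{Moving curves on curves and surfaces}\label{sec:curves}

A curve may be very singular at a very general point of a threefold. The next lemma limits this when the conjugates of the curve through the points of a proper subvariety stay inside that subvariety.

\begin{lem}\label{lem:moving}
Let $L$ be a nef and big $\Q$-Cartier divisor on a normal threefold $X$. Let $Z\subset X$ be a curve or a surface which contains a very general point and along which $L$ is Cartier. Fix $\ell$ and $m\ge1$. Assume that for every very general point $y$ of $X$ in some dense open subset $U\subseteq Z$, there is a curve $C_y\subseteq Z$ with $L\cdot C_y=\ell$ and $\mult_yC_y=m$. Then $\ell$ is a positive integer, and the following hold.

(i) If $Z$ is a curve, then $m=1$.

(ii) If $Z$ is a surface with a resolution $T$ such that $cL|_T-K_T$ is $\Q$-effective, then
$$m(m-1)\le \ell^2+c\ell+2\qquad\text{and}\qquad m\le\ell^2.$$
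\end{lem}

\begin{proof}
By Section \ref{sec:general}(a), the points $y$ in question are dense in $Z$, and $L$ is big on $Z$ and on $C_y$. So $\ell$ is a positive integer. For (i), take $y$ to be a smooth point of $Z$.

For (ii), let $cL|_T-K_T\sim_\Q\Gamma\ge0$. Choose a countable algebraically closed field $k_1\supseteq k_0$ over which $T\to X$, $U$, $\Gamma$ and generators of the N\'eron--Severi space of $T$ are defined. Let $y\in T$ be very general with respect to $k_1$. Then $T\to Z$ is an isomorphism near $y$, and the image of $y$ is a very general point of $X$ lying in $U$. Let $B\subset T$ be the strict transform of $C_y$.

Since $y\notin\Supp\Gamma$, we have $K_T\cdot B\le c\ell$. Since $(L|_T)^2\ge1$, the Hodge index theorem gives $B^2\le\ell^2$. Therefore
$$m(m-1)\le 2p_a(B)=B^2+K_T\cdot B+2\le\ell^2+c\ell+2.$$
For the second inequality we may assume $m\ge2$. Take a smooth point $y'$ of $B$ which is very general in $T$ with respect to $k_1$. By Section \ref{sec:general}(b), applied to $T$, there is a curve $B'\equiv B$ with multiplicity $m$ at $y'$. Then $B'\neq B$, so $m\le B\cdot B'=B^2\le\ell^2$.
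\end{proof}

\section{Two inequalities for Gorenstein threefolds}\label{sec:ineq}

The aim of this section is the following estimate.

\begin{thm}\label{thm:gaps}
Let $X$ be a normal threefold with isolated singularities such that $L=K_X$ is Cartier, nef and big. Let $w_1\ge w_2\ge w_3=\eps$ be as in Theorem \ref{thm:widths}. If $\eps<1/3$, then
$$w_1\le 2\eps+6(1+4\eps)w_2\qquad\text{and}\qquad w_2\le3\eps(1+\eps).$$
\end{thm}

\begin{cor}\label{cor:seshadri}
For $X$ as above and a very general point $x$, we have $\eps(K_X;x)>1/9$.
\end{cor}

\begin{proof}
If $\eps\le1/9$, then $w_2\le10/27$ and $w_1<4$. This gives $1\le K_X^3\le6w_1w_2\eps<240/243$, which is absurd.
\end{proof}

\subsection{Adjunction on a base curve}
For the second inequality we need adjunction in codimension two. The following lemma combines Schwede's $F$-adjunction \cite{Sc09} with a construction in the spirit of \cite[Section 3]{CTX15}.

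\begin{lem}\label{lem:Fadj}
Let $Y$ be a normal threefold with isolated singularities and with $K_Y$ Cartier. Let $s_1,s_2$ be sections of a line bundle $\cO_Y(M)$, and let the curve $C$ be an irreducible component of their common zero locus. Let $j$ be the smaller of their vanishing orders along $C$. If $M\cdot C\le0$, then
$$\Bigl(K_Y+\frac1jM\Bigr)\cdot C\ge-2.$$
\end{lem}

\begin{proof}
Let $(R,\fp)$ be the regular local ring of $Y$ at the generic point of $C$, over which we trivialize all line bundles. Let $\fp^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $\fp$. Fix $N$ with $\fp^N\subseteq(s_1,s_2)$, and fix a Cartier divisor $H$ such that $\mathcal I_C(H)$ is globally generated.

Given $q$, choose a monomial in $s_1,s_2$ outside $\fp^{[q]}$ whose degree $b$ is maximal. As $\fp^{[q]}\subseteq\fp^q$, we have $b\ge\lfloor(q-1)/j\rfloor$. Multiply this monomial by as many sections of $\mathcal I_C(H)$ as is possible without entering $\fp^{[q]}$. By the maximality of $b$, the number $i$ of these factors is less than $N$. We obtain a section $g$ of $\cO_Y(bM+iH)$ with
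$$g\notin\fp^{[q]}\qquad\text{and}\qquad g\fp\subseteq\fp^{[q]}.$$

Put $\mathcal N=\cO_Y((1-q)K_Y-bM-iH)$. Multiplication by $g$, followed by the trace $F^e_*\cO_Y((1-q)K_Y)\to\cO_Y$, gives a map $\phi\colon F^e_*\mathcal N\to\cO_Y$. The $R$-module $F^e_*R$ is free, and by duality the trace generates $\mathrm{Hom}_R(F^e_*R,R)$ over $F^e_*R$. So the trace sends $hR$ into $\fp$ if and only if $h\in\fp^{[q]}$ (this is Fedder's observation \cite{Fe83}). Hence $\phi$ sends $F^e_*(\mathcal I_C\mathcal N)$ into $\mathcal I_C$, and it induces a nonzero map $F^e_*(\mathcal N|_C)\to\cO_C$.

Let $\tilde C$ be the normalization of $C$, and let $\mathfrak c$ be the conductor divisor on $\tilde C$. The pushforward of $\mathcal N|_{\tilde C}(-\mathfrak c)$ is a subsheaf of $\mathcal N|_C$. Restricting to it, we get a nonzero map $F^e_*(\mathcal N|_{\tilde C}(-\mathfrak c))\to\cO_{\tilde C}$, which is $\cO_{\tilde C}$-linear because it is so at the generic point. By duality it is a nonzero section of $\mathcal N^{-1}|_{\tilde C}((1-q)K_{\tilde C}+\mathfrak c)$. Since $\deg K_{\tilde C}\ge-2$, we find
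$$\bigl((q-1)K_Y+bM+iH\bigr)\cdot C\ge-2(q-1)-\deg\mathfrak c.$$
As $M\cdot C\le0$, this remains true with $\lfloor(q-1)/j\rfloor$ in place of $b$. Now divide by $q-1$ and let $q\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gaps}}
Take a curve $C$ through the very general point $x$ such that
$$\rho=\ell/m<1/3,\qquad\text{where } \ell=L\cdot C\ge1,\quad m=\mult_xC.$$
We may choose $C$ with $\rho$ as close to $\eps$ as we wish. Let $C_y$ denote a conjugate of $C$ through a very general point $y$. Comparing $D\cdot C_y=\rho m$ with the local intersection number at $y$ shows:
\begin{equation}\label{eq:trap}
\text{if } 0\le D\sim_\Q L \text{ and } \mult_yD>\rho, \text{ then } C_y\subseteq\Supp D.
\end{equation}
Let $Y\to X$ be the blowup at $x$, so that $K_Y=L+2E$ and $L-\eps E$ is nef.
\smallskip

\textbf{Step 1:} If $0\le D\sim_\Q L$, then each component $S$ of $D$ through $x$ has coefficient $a\le\rho$.

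Suppose that $a>\rho$. By \eqref{eq:trap}, we have $C_y\subseteq S$ for every very general $y\in S$ lying on no other component of $D$. By Lemma \ref{lem:adj}, we can apply Lemma \ref{lem:moving}(ii) with $c=1+1/a<1+m/\ell$. This gives $m(m-2)<\ell^2+\ell+2$. But $m\ge3\ell+1$, so $m(m-2)\ge9\ell^2-1$, a contradiction.
\smallskip

\textbf{Step 2:} $w_1\le2\rho+6(1+4\rho)w_2$.

Let $\delta>0$ be small, and take $0\le D\sim_\Q L$ with $\mu=\mult_xD>w_1-\delta$. Since $L^2\cdot D=L^3$ and $L$ is nef, some component $S$ of $D$ through $x$ satisfies
$$\frac{L^2\cdot S}{\mult_xS}\le\frac{L^3}{\mu}.$$
Let $a$ be its coefficient. The strict transform of $D$ on $Y$ has class $L-\mu E$. Let $T$ be the minimal resolution of the normalization of the strict transform of $S$. By Lemmas \ref{lem:adj} and \ref{lem:psef}, the divisor $K_Y+\frac1a(L-\mu E)+3L$ is pseudo-effective on $T$. We intersect it with the nef class $a(L-\eps E)$. On $T$ we have $L\cdot E=0$ and $E^2=-\mult_xS$, so
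$$0\le(1+4a)\,L^2\cdot S-(\mu-2a)\,\eps\mult_xS.$$
By Step 1 and the choice of $S$, it follows that $(\mu-2\rho)\eps\le(1+4\rho)L^3/\mu$. Letting $\delta\to0$ and using Theorem \ref{thm:widths}(i), we get
$$(w_1-2\rho)\,\eps\le(1+4\rho)L^3/w_1\le6(1+4\rho)w_2\,\eps.$$

\textbf{Step 3:} $w_2\le3\rho(1+\rho)$.

We may assume $w_2>\rho$. Let $\mu$ be rational with $\rho<\mu<w_2$. By Theorem \ref{thm:widths}(iii), there are effective $D_1,D_2\sim_\Q L$, of multiplicity at least $\mu$ at $x$, whose intersection has dimension one at $x$. Both contain $C$ by \eqref{eq:trap}, so $C$ is a component of $D_1\cap D_2$.

One of $D_1,D_2$ has multiplicity at most $\rho$ along $C$. Otherwise \eqref{eq:trap} would give $C_y=C$ for every very general $y\in C$ lying on no other component of $D_1\cap D_2$. Then $m=1$ by Lemma \ref{lem:moving}(i), contrary to $m>3\ell$.

For sufficiently divisible $r$, the divisors $rD_1,rD_2$ define sections of $M=r(L-\mu E)$ on $Y$. Let $C'$ be the strict transform of $C$. Then $M\cdot C'=r(\ell-\mu m)<0$, and Lemma \ref{lem:Fadj} applies with $j\le r\rho$. It yields
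$$-2\le \ell+2m+\frac{\ell-\mu m}{\rho}=\ell+3m-\frac{\mu m}{\rho}.$$
Since $\ell+2\le3\ell$, this gives $\mu\le3\rho(1+\rho)$, and we let $\mu\to w_2$.
\smallskip

The theorem follows from Steps 2 and 3 by letting $\rho\to\eps$. \qed

\section{Effectivity for threefolds}\label{sec:main}

We now prove Theorem \ref{thm:main}. By Theorem \ref{thm:criterion}, only the bounds on $\tau(K_X)$ are needed. Besides the hypothesis of (1) or (2), we use only that $X$ is normal with isolated singularities and that $K_X$ is $\Q$-Cartier, nef and big. All of this is preserved when $k$ is enlarged, so by Section \ref{sec:spanning} we may take $k$ uncountable.

\subsection{Gorenstein case}
Assume that $K_X$ is Cartier. By Theorem \ref{thm:widths}, we have $6w_1w_2w_3\ge K_X^3\ge1$, and it suffices to show that $\Sigma=1/w_1+1/w_2+1/w_3$ is at most $40/3$.

Case (1) $w_1\le1$. The sum of three numbers $\ge1$ is at most their product plus $2$. So $\Sigma\le6+2=8$.

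Case (2) $w_1>1$ and $w_3\ge1/6$. Then $\Sigma<1+6+6=13$.

Case (3) $w_1>1$ and $w_3<1/6$. Theorem \ref{thm:gaps} gives
$$1<w_1w_2\le\bigl(\tfrac13+10w_2\bigr)w_2,$$
so $w_2>3/10$. Also $w_3>1/9$ by Corollary \ref{cor:seshadri}. Hence $\Sigma<1+10/3+9=40/3$.

This proves Theorem \ref{thm:main}(2). \qed

\subsection{Irregular case}
Assume that $q(X)>0$, so that the Albanese morphism $a\colon X\to A$ is not constant. Let $H$ be a symmetric very ample divisor on $A$, and write $K_X\sim_\Q\delta a^*H+\Delta$ with $\delta>0$ and $\Delta\ge0$.

Let $N$ be an integer prime to $p$ with $\delta N^2\ge1$. Pull back the multiplication map $[N]\colon A\to A$ along $a$, and let $Y$ be a connected component of the result. Denote the projections by $\pi\colon Y\to X$ and $b\colon Y\to A$. Then $\pi$ is \'etale and Galois with group $G\subseteq A[N]$. So $Y$ is normal with isolated singularities, and
\begin{equation}\label{eq:cover}
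K_Y=\pi^*K_X\sim_\Q\delta N^2\,b^*H+\pi^*\Delta.
\end{equation}

\textbf{Step 1:} $\limsup_{N\to\infty}\tau(K_Y)\le3$.

Let $w_1\ge w_2\ge w_3$ be the numbers attached to $K_Y$ at a very general point $x\in Y$, where $k_0$ is chosen so that all the data above are defined over it. By Theorem \ref{thm:widths}(ii), it is enough to show that $w_1\to\infty$ and $w_3\ge2/3$.

Let $D$ be the pullback by $b$ of a member of $|H|$ which contains $b(x)$ but not $b(Y)$. Then $K_Y^2\cdot D>0$, because $D$ passes through $x$. If $rK_X$ is Cartier, \eqref{eq:cover} gives
$$6w_1^3\ge K_Y^3\ge\delta N^2\,K_Y^2\cdot D\ge\delta N^2/r^2.$$
So $w_1\to\infty$.

Now let $C$ be a curve through $x$, with $\ell=K_Y\cdot C$ and $m=\mult_xC$. We have to show that $\ell/m\ge2/3$. If $b(C)$ is a curve, some member of $|H|$ contains $b(x)$ but not $b(C)$, and \eqref{eq:cover} gives $\ell\ge b^*H\cdot C\ge m$.

Otherwise $C$ lies in an irreducible component $Z$ of the fiber of $b$ through $x$. This fiber misses the finite set $\Sing Y$, since $x$ is very general and $b$ is not constant. So $K_Y$ is Cartier along $Z$. The conjugates $C_y$ are also contracted by $b$, so $C_y\subseteq Z$ whenever $y\in Z$ lies on no other component of the fiber. Thus Lemma \ref{lem:moving} applies.

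If $Z$ is a curve, then $m=1\le\ell$. If $Z$ is a surface, then it is a component of $D$, and $\cO_Y(D)$ is trivial on $Z$. By Lemma \ref{lem:adj} we may take $c=1$ in Lemma \ref{lem:moving}(ii). Its first inequality gives $m\le\ell+1$, and its second gives $m=1$ when $\ell=1$. In every case $\ell/m\ge2/3$.
\smallskip

From now on let $N$ be so large that $\tau(K_Y)<4$.
\smallskip

\textbf{Step 2:} Every character of $G$ occurs in $H^0(Y,5K_Y)$.

The eigensheaves of $[N]_*\cO_A$ under $A[N]$ are the $N$-torsion line bundles in $\Pic^0(A)$, and every character of $G$ extends to $A[N]$. So the decomposition of $\pi_*\cO_Y$ by the characters $\chi$ of $G$ has the form
$$\pi_*\cO_Y=\bigoplus_\chi a^*P_\chi,\qquad P_\chi\in\Pic^0(A).$$
By semicontinuity, the set
$$V=\{P\in\Pic^0(A)\mid H^0(X,\cO_X(5K_X)\otimes a^*P)\neq0\}$$
is closed. For any $P\in\Pic^0(A)$, Theorem \ref{thm:criterion}(i), applied on $Y$ to $4K_Y+\pi^*a^*P$, shows that $5K_Y+\pi^*a^*P$ has a nonzero section. By the projection formula, $P\otimes P_\chi\in V$ for some $\chi$. So finitely many translates of $V$ cover the irreducible variety $\Pic^0(A)$, and therefore $V=\Pic^0(A)$. In particular $P_\chi\in V$ for every $\chi$, as required.
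\smallskip

\textbf{Step 3:} $\tau(K_X)\le\tau(K_Y)+5$.

Let $cK_Y$ be spanning and let $q$ be large. The group $G$ is abelian of order prime to $p$, so $H^0(Y,qcK_Y)$ is spanned by eigenfunctions. Among them we choose a basis $f_1,\dots,f_{q^3}$ of $k(Y)$ over $k(Y)^q$. Raising to the $q$-th power permutes the characters of $G$. So by Step 2 there are nonzero eigenfunctions $s_i\in H^0(Y,5K_Y)$ such that $f_is_i^q$ is $G$-invariant. Then
$$f_is_i^q\in H^0(X,q(c+5)K_X).$$
These $q^3$ functions are linearly independent over $k(Y)^q$, hence over $k(X)^q$. So they form a basis of $k(X)$ over $k(X)^q$, and $(c+5)K_X$ is spanning.
\smallskip

Steps 1 and 3 give $\tau(K_X)\le8$. This proves Theorem \ref{thm:main}(1). \qed

\end{document}
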